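\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\begin{document}

\begin{center}
{\large\bf Exact phase boundaries and macroscopic loops\\ for the O($n$) model in a staggered field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\underline{Abstract.}

Das and Jacobsen proposed a phase diagram for the hexagonal-lattice O($n$) loop model at temperature $T$ in a staggered field $w$. For $n=1$ we show that the free energy is singular exactly on the parabolas $w=T^2\pm\sqrt3\,T+1$. We prove that the loops are macroscopic whenever $w\ge T^2-\sqrt3\,T+1$. This covers the whole of the proposed Potts phase, including $T=0$, $w>1$. The conjectured superposition of dilute loops and an Ising model at $T=w=\infty$ does not occur for $n=1$. For every $n>0$ and large $w$, we prove that either the loops are unbounded or two phases exchanged by Potts duality coexist.

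For $0<n<2$, a Coulomb gas analysis gives the crossover exponents of the staggered field and explains the Ising character of the dense multicritical line. It also corrects the thermal exponent on that line, from $1$ to $37/40$ at $n=\sqrt3$, in agreement with the published numerical data.

\section{Introduction}

The O($n$) loop model is a gas of non-intersecting loops on the hexagonal lattice \cite{Nienhuis}. Das and Jacobsen \cite{DJ} coupled it to a staggered field. Label the faces $1,2,3$ so that neighbours differ, and let $E_0$ consist of the edges between a $1$-face and a $3$-face. Their partition function is
\begin{equation}
Z=\sum_{\cal C}n^{\cal L}\,T^{\cal V}\,w^{\cal F},\qquad T\ge0,\quad w>0,
\label{model}
\end{equation}
where the configuration $\cal C$ has $\cal L$ loops, $\cal V$ empty vertices and $\cal F$ covered $E_0$ edges.

Their picture for $0\le n<2$ is the following. The compact point {\sf C}, at $T=0$ and $w=1$, flows for $w>1$ to the critical $q=n^2$ state Potts model {\sf P}. A line $T^-(w)$ separates this Potts phase from the dense phase {\sf D}, and a line $T^+(w)$ separates {\sf D} from a non-critical phase. The line $T^-$ is governed by a point {\sf D'}, and the two lines meet at a point {\sf d'} at infinity. These two points were conjectured to be an Ising model superposed on dense and on dilute loops respectively, as in the triangular-lattice model of \cite{KNB}.

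The evidence was a Coulomb gas at $w=1$ and at $w=\infty$, together with transfer matrix numerics. The phase boundaries were located only numerically, and the exponents of $w$ were not found. Criticality at finite $w>1$ is also not automatic, since {\sf P} has a relevant thermal operator.

Macroscopic loops have since been established in several parts of the $w=1$ model \cite{DGPS,CGHP,GHZ}, and the loops complementary to unweighted dimers were studied in \cite{GR}. The proofs for $T>0$ exploit the reversal of Ising spins placed on the faces. In the Potts phase that symmetry is spontaneously broken, so a different argument is needed. Ising transitions inside the dense phase have been studied numerically in \cite{GB,FGB}. We know of no rigorous result on the loops in the Potts phase at finite $w$.

We prove the following three statements.

\medskip\noindent{\bf A. Phase boundaries.} {\it For $n=1$ the free energy is analytic except on the parabolas
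\begin{equation}
w=T^2\pm\sqrt3\,T+1,
\label{parab}
\end{equation}
and it is singular on them. For $T>0$ they have central charge $1/2$ and magnetic exponent $1/8$. At {\sf C}, and at {\sf d'}, which lies at $T^2/w=1$, these values are $1$ and $1/4$.}

\medskip\noindent{\bf B. Macroscopic loops.} {\it Let $n=1$, and take the torus of size $L\times L$ defined in section~\ref{sec2}. Suppose that $w>T^2-\sqrt3\,T+1$ and that $(T,w)$ is not on (\ref{parab}). Then for every integer $K\ge1$
\begin{equation}
\limsup_{L\to\infty}\ {\rm Prob}\Big(\text{all loops have diameter}<\frac{L}{10K}\Big)\le\frac1K .
\label{macro}
\end{equation}
On the parabolas, a non-contractible loop is present with probability at least $1/2$.}

\medskip\noindent{\bf C. Potts alternative.} {\it Let $n>0$ and
\begin{equation}
w>10\,\max(1,T^2)\,\max(n^2,n^{-3}).
\label{region}
\end{equation}
Consider any infinite-volume limit of the torus measures. Either it has almost surely an infinite path or infinitely many loops around every face, or it contains two distinct translation-invariant phases exchanged by Potts duality.}

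\medskip
For $0<n<2$ we then derive the scaling theory around {\sf C}. That part uses the Coulomb gas, as does \cite{DJ}, and is not a mathematical proof.

Section~\ref{sec2} describes the duality and two limits of the model. Statements C, A and B are proved in sections~\ref{sec3}, \ref{sec4} and \ref{sec5} respectively. The Coulomb gas is treated in section~\ref{sec6}, and section~\ref{sec7} revises the phase diagram.

\section{The model and its limits}
\label{sec2}

\subsection{Hexagons and duality}

We call the boundary of a $2$-face a {\em hexagon}. Each vertex lies on exactly one hexagon. The hexagons are the sites of a triangular lattice, of unit spacing, whose bonds are the $E_0$ edges. An even number of the six $E_0$ {\em legs} of a hexagon is covered. Once the legs are specified, the hexagon can be completed in exactly two ways, which are complementary.

Draw the lattice so that the faces form horizontal rows $\ldots123123\ldots$. The $L\times M$ torus has $3L$ faces per row and $2M$ rows. Its width is $\sqrt3L$, its height is $M$, and it contains $2LM$ hexagons. Non-contractible loops are assigned infinite diameter.

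Let $\sf R$ be the reflection in a vertical line through centres of $2$-faces. It exchanges the labels $1$ and $3$, and therefore preserves (\ref{model}) for all $n,T,w$.

\subsection{The limit $w\to\infty$}

When all legs are covered, each $2$-face is joined either to its three neighbouring $1$-faces or to its three neighbouring $3$-faces. Call it open in the first case. Consider a planar patch with $N_1$ faces of label $1$, linked into $k$ clusters by $o$ open $2$-faces. There are $2o-N_1+k$ independent cycles, so ${\cal L}=2k+2o-N_1$ and
\begin{equation}
Z\propto\sum q^{k}q^{o}
=\sum_{\{s_i\}}\ \prod_{\triangle}\big(1+q\,\delta_{s_i,s_j}\delta_{s_j,s_l}\big),\qquad q=n^2 .
\end{equation}
The last expression, valid for integer $q$, is a Potts model with three-spin interactions on alternate triangles, at the self-dual point of Wu and Lin \cite{WuLin}. The reflection $\sf R$ exchanges clusters with dual clusters. Thus $\sf R$ is Potts duality, and it remains an exact symmetry at finite $w$ and $T$.

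\subsection{The limit $T,w\to\infty$}
\label{sec2.3}

A vertex has weight $T$ if it is empty, $\sqrt w$ if a loop turns there around a $1$-face or a $3$-face, and $1$ if a loop turns around a $2$-face. The last possibility disappears when $T,w\to\infty$ at fixed $\lambda=T^2/w$. Each loop then alternates between $E_0$ edges and other edges. It can therefore be oriented so that every $E_0$ edge is run from the even to the odd sublattice. The limit is thus a model of loops on a directed lattice, of the type studied in \cite{VJS}.

\section{The Potts phase at arbitrary $n$}
\label{sec3}

We prove statement C, starting with a Peierls estimate. The uncovered $E_0$ edges form an even subgraph $\Gamma$ of the triangular lattice. Let $\gamma$ be a connected component of $\Gamma$ with $m$ edges. It meets at most $m$ hexagons. Erase $\gamma$ by covering its edges and giving each of these hexagons a fixed one of its two completions. This has three effects.
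\begin{itemize}
\item It adds $m$ covered $E_0$ edges.
\item It removes at most $2m$ empty vertices and creates none, because an empty vertex has an uncovered leg.
\item It changes only loops that meet these hexagons. Each of them met at most two loops before, and meets at most three afterwards.
\end{itemize}
The old weight is therefore at most $[\max(1,T^2)\max(n^2,n^{-3})/w]^m$ times the new one. For given $\gamma$, the erasure is at most $2^m$ to one. Following an Euler tour shows that at most $5^m$ choices of $\gamma$ contain a given edge. Hence, on every torus,
\begin{equation}
{\rm Prob}(\text{a given edge is in a component of $\Gamma$ with $m$ edges})\le\rho^m,
\end{equation}
where $\rho=10\max(1,T^2)\max(n^2,n^{-3})/w$.

Under (\ref{region}) we have $\rho<1$. In any limit state all components of $\Gamma$ are then finite. Since $\sum m^2\rho^m<\infty$, only finitely many of them surround a given face. For a face $f$ of label $1$ or $3$, let $u(f)$ be the sum over components $\gamma$ of the number of crossings, modulo $2$, of $\gamma$ by a path from $f$ to infinity.

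Let $\cal A$ be the event that all loops are finite and that each face $f$ is surrounded by a finite number $N(f)$ of them. On $\cal A$, set
\begin{equation}
I(f)=\pm(-1)^{N(f)+u(f)},
\end{equation}
with the upper sign for $1$-faces and the lower sign for $3$-faces. Crossing an $E_0$ edge changes the label. It also changes the parity of exactly one of $N$ and $u$, according to whether the edge is covered. So $I$ does not depend on $f$.

The variable $I$ is thus translation invariant and odd under $\sf R$, whereas the state is invariant under $\sf R$. If $\cal A$ has positive probability, conditioning on $I=+1$ and on $I=-1$ gives the two phases. Otherwise the first alternative holds. This proves C.

In particular, the model cannot have a single phase of bounded loops anywhere in (\ref{region}). This is the alternative that characterises a Potts model at its self-dual point.

\section{Exact solution at $n=1$}
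\label{sec4}

For $n=1$ the loops are domain walls of Ising spins on the faces, so the model is solvable by free fermions. Such centred honeycomb models and their partially disordered phases were studied in \cite{Diep}. For $T>\max(1,w)$ the couplings are ferromagnetic, and the critical point follows from the general criterion of \cite{CDC}. The points {\sf C}, {\sf P}, {\sf D'} and {\sf d'} lie outside this range. What we need is control of all zeros of the determinant for all $(T,w)$.

\subsection{Kac--Ward determinant}

For $T>0$, hexagon edges have weight $x=1/T$ and $E_0$ edges have weight $w/T$, up to a factor $T$ per vertex. The Kac--Ward matrix \cite{KW} is $1-\Lambda$. Here $\Lambda$ takes a directed edge to each non-backtracking successor, with amplitude the edge weight times $e^{i\alpha/2}$, where $\alpha$ is the turning angle. Let $Q({\bf k})$ be $T^{12}$ times its determinant on one unit cell at Bloch momentum $\bf k$.

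Split $Z$ on the torus into parts $Z_{ab}$, where $a$ and $b$ are the parities of the numbers of strands crossing a horizontal and a vertical closed curve. Define
\begin{equation}
\begin{aligned}
Y_{++}&=Z_{00}-Z_{10}-Z_{01}-Z_{11},&Y_{+-}&=Z_{00}+Z_{10}-Z_{01}+Z_{11},\\
Y_{-+}&=Z_{00}-Z_{10}+Z_{01}+Z_{11},&Y_{--}&=Z_{00}+Z_{10}+Z_{01}-Z_{11}.
\end{aligned}
\label{Ydef}
\end{equation}
The Kac--Ward formula on the torus, in the form recalled in \cite{CDC}, is
\begin{equation}
Y_{\pm\pm}^2=\prod_{\bf k}Q({\bf k}).
\label{KWtorus}
\end{equation}
The two indices prescribe periodic ($+$) or antiperiodic ($-$) momenta, horizontally and vertically. This is a polynomial identity, so it holds for all $T\ge0$ and $w\ge0$.

Number the legs of a hexagon $0,\ldots,5$ anticlockwise, and let $U$ be their cyclic shift. Write $e^{i\pi/6}U=e^{i\phi}$, so that $\phi$ has eigenvalues $\pm\pi/6,\pm\pi/2,\pm5\pi/6$. A path that enters by a leg, takes $m$ anticlockwise steps and leaves turns through $(m-3)\pi/3$. Summing over both directions gives the leg-to-leg amplitude
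\begin{equation}
\sum_{m\ge1}x^m\big(-ie^{im\phi}+ie^{-im\phi}\big)=\frac{2x\sin\phi}{1-2x\cos\phi+x^2}.
\end{equation}
The twelve directed hexagon edges contribute the determinant $(1+x^6)^2=\det(1-2x\cos\phi+x^2)$. With $s=1+T^2$, the Schur complement formula gives
\begin{equation}
Q=\det(s-2T\cos\phi-2w\sin\phi\,E)=-4\det(V-wE),\qquad V=\frac{s-2T\cos\phi}{2\sin\phi}.
\end{equation}
The matrix $E$ exchanges opposite legs. In the order $(0,2,4;3,5,1)$, its off-diagonal blocks are ${\cal Z}={\rm diag}(z_1,z_2,z_3)$ and ${\cal Z}^\dagger$. Here $z_j=e^{i{\bf k}\cdot{\bf a}_j}$, the ${\bf a}_j$ are the unit vectors along legs $0,2,4$, and $z_1z_2z_3=1$. Put $S=z_1+z_2+z_3$.

Let $\tau=U^3=-ie^{3i\phi}$. On the three eigenspaces of $U^2$, the matrix $V$ equals $s\tau-\sqrt3\,T$, $s\tau+\sqrt3\,T$ and $-s\tau/2$. Conjugating both triples of legs by a power of ${\rm diag}(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$, leaves $E$ and $\tau$ unchanged. We use it to move the third eigenspace to $\one=(1,1,1)^{\rm T}$. Then
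\begin{equation}
V-wE=\begin{pmatrix}TJ&W\\W^\dagger&TJ\end{pmatrix},\qquad
W=s-\frac s2\one\one^{\rm T}-w{\cal Z},
\end{equation}
where $J\one=0$ and $J=\pm\sqrt3$ on the other two Fourier vectors $f_\pm$.

The matrix $J$ has rank two and $\adj J=-\one\one^{\rm T}$. Writing $G=\adj W$ and expanding $\det(1-T^2W^{\dagger-1}JW^{-1}J)$, we get
\begin{equation}
Q/4=|\det W|^2-T^2\tr(G^\dagger JGJ)+T^4|\one^{\rm T}W\one|^2 .
\label{three}
\end{equation}
The outer terms are given by
\begin{equation}
\det W=-\tfrac12(s^3+2w^3-sw^2\bar S),\qquad \one^{\rm T}W\one=-\tfrac12(3s+2wS).
\end{equation}
For distinct $i,j,l$ one has $G_{jj}=w^2\bar z_j-sw(S-z_j)/2$ and $G_{il}=s(s-wz_j)/2$. Set $c_j=w^2\bar z_j-swz_j/2$ and $C=\sum_jc_j$. In the basis $f_\pm$, both diagonal entries of $G$ equal $(C-3s^2/2)/3$, and the off-diagonal entries are $\frac13\sum_j\omega^{\pm j}c_j$. Using $S^2-\sum_jz_j^2=2\bar S$, this gives
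\begin{align}
\tr(G^\dagger JGJ)&=|C|^2-\sum_j|c_j|^2-2s^2\re C+\tfrac32s^4\nonumber\\
&=(w^4+\tfrac14s^2w^2)(|S|^2-3)-(2sw^3+2s^2w^2-s^3w)\re S+\tfrac32s^4 .
\end{align}

Thus $Q$ is an affine function of $\re S$ and $|S|^2$. Let $d=s^2-4T^2=(1-T^2)^2$. The coefficient of $|S|^2$ is $dw^2(w^2-T^2)$, and that of $\re S$ is $-\beta$, with $\beta$ as below. Collecting terms yields
\begin{equation}
\boxed{\ Q=\Delta^2+\frac\kappa6\big(9-|S|^2\big)+\frac\beta6\,|3-S|^2\ }
\label{Q}
\end{equation}
where $\kappa=\beta-6dw^2(w^2-T^2)$ and
\begin{align}
\Delta&=(s+2w)\big[(s-w)^2-3T^2\big],\nonumber\\
\beta&=\frac ws\Big[2dw(s^3+2w^3)+T^2(s^2-4w^2)^2+3s^2T^2d\Big],\label{coef}\\
\kappa&=\frac{w(s+2w)}s\Big[2dw(s-w)^2+T^2(s-2w)^2(s+2w)+3sT^2d\Big].\nonumber
\end{align}
As a check, $\Delta=1+T^6-6T^2w-3sw^2+2w^3$ is the value of $Y_{++}$ found by direct enumeration on a torus with a single hexagon.

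\subsection{Phase boundaries}

All three terms of (\ref{Q}) are non-negative, since $|S|\le3$. For $w>0$, the coefficient $\beta$ vanishes only at $T=w=1$, where $Q=64$. The coefficient $\kappa$ vanishes only there and at {\sf C}. So $Q({\bf k})=0$ if and only if ${\bf k}=0$ and $\Delta=0$, and the latter condition is (\ref{parab}).

This also fixes the signs in (\ref{KWtorus}). At $w=0$ all four $Y$'s are positive and $\Delta=1+T^6$. By analytic continuation, $Y_{+-}$, $Y_{-+}$ and $Y_{--}$ are always positive, while
\begin{equation}
Y_{++}=\Delta\prod_{{\bf k}\ne0}Q({\bf k})^{1/2}.
\label{sign}
\end{equation}

Let $v({\bf r})$ be the Fourier coefficients of $\frac12\ln Q$. Since $2Z=Y_{+-}+Y_{-+}+Y_{--}-Y_{++}$, the limit of $\ln Z$ per hexagon is $v(0)$. It is analytic off the parabolas.

Near ${\bf k}=0$ we have $\re(3-S)=\frac34|{\bf k}|^2+O(k^4)$ and ${\rm Im}\,S=O(k^3)$. On a parabola with $T>0$, therefore, $Q\simeq\Delta^2+\frac34\kappa|{\bf k}|^2$ with $\kappa>0$. The singularity is then $\Delta^2\ln|\Delta|$. At $T=0$,
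\begin{equation}
Q=|1+2w^3-w^2S|^2,
\label{T0}
\end{equation}
which gives a singularity $(w-1)^2\ln|w-1|$. In the limit of section~\ref{sec2.3}, $Q/T^{12}$ tends to (\ref{T0}) with $w$ replaced by $1/\lambda$. So {\sf d'} is at $\lambda=1$ and has the same determinant as {\sf C}. The reason is that complementing all hexagon edges maps $(T,w)$ to $(1/T,w/T^2)$.

Off the parabolas, $v({\bf r})$ decays exponentially. By Poisson summation, all four $Y$'s satisfy
\begin{equation}
|Y_{\pm\pm}|=e^{2LMv(0)}\big(1+o(1)\big)
\label{bulk}
\end{equation}
when $L,M\to\infty$ with $L/M$ bounded above and below. Between the parabolas $\Delta<0$, and the four classes $Z_{ab}$ become equally likely. Outside them only $Z_{00}$ survives.

\subsection{Critical exponents}

At a critical point $Q={\rm const}\cdot|{\bf k}|^{2p}(1+O(k^2))$. Here $p=1$ on the parabolas for $T>0$, and $p=2$ at {\sf C} and {\sf d'}. Hence $v({\bf r})\sim-p\zeta/(2\pi|{\bf r}|^2)$, where $\zeta=\sqrt3/2$ is the area of a cell.

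On a long cylinder of circumference $\ell=\sqrt3L$, Poisson summation gives the following correction to the bulk value of $\ln Y$ per unit length:
\begin{equation}
-\frac{p}{\pi\ell}\sum_{m\ge1}\frac{(\pm1)^m}{m^2}=
\begin{cases}-p\pi/6\ell&\text{for }Y_{+-},\\ +p\pi/12\ell&\text{for }Y_{-\pm},\end{cases}
\end{equation}
up to $o(1/\ell)$. Comparison with $\pi c/6\ell$ gives $c=p/2$. Since $Y_{++}=0$,
\begin{equation}
\frac{Z_{00}-Z_{01}}{Z_{00}+Z_{01}}=\frac{Z_{10}+Z_{11}}{Z_{00}+Z_{01}}=\frac{Y_{+-}}{Y_{--}+Y_{-+}}.
\end{equation}
The first ratio defines the magnetic exponent of the face spins, and the second defines the one-string exponent $x_1$. Both decay as $e^{-2\pi xM/\ell}$ with $x=p/8$. This proves A. At {\sf C} the value $1/4$ is Stephenson's exponent \cite{Steph}.

\section{Transfer matrix and macroscopic loops}
\label{sec5}

On the parabolas, $Y_{++}=0$ means that $Z_{00}=Z/2$. This gives the last sentence of B.

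Off the parabolas the free energy is analytic, and in the Potts phase the class $Z_{00}$ dominates just as it does in the non-critical phase. We shall distinguish the two by the parity of an eigenvector under $\sf R$. The idea of using such a parity as a phase invariant comes from quantum spin chains \cite{LSM,PBTO}.

\subsection{Leading eigenvectors}

Put spins $\pm1$ on the faces, with the loops as their domain walls. Each vertex lies between two consecutive rows, and its weight, given in section~\ref{sec2.3}, depends only on the three spins around it. Let $B$ be the resulting matrix from one row to the next.

Reflection in a row preserves the labels. So the two-row transfer matrix is ${\cal T}=BB^{\rm T}$, which is positive semi-definite and has non-negative entries. It commutes with $\sf R$ and with spin reversal. Its traces in the sectors that are even and odd under spin reversal are
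\begin{equation}
\begin{aligned}
\tr_{\rm even}{\cal T}^m&=Z_{00}+Z_{01}=\tfrac12(Y_{--}+Y_{-+}),\\
\tr_{\rm odd}{\cal T}^m&=Z_{00}-Z_{01}=\tfrac12(Y_{+-}+Y_{++}),
\end{aligned}
\end{equation}
evaluated on the $L\times m$ torus.

Divide $\cal T$ by $e^{2Lv(0)}$, fix $K$, and take $m=\lfloor L/2K\rfloor$. By (\ref{sign}) and (\ref{bulk}), the even traces of ${\cal T}^m$ and ${\cal T}^{2m}$ tend to $1$. The odd traces tend to $1$ if $\Delta>0$ and to $0$ if $\Delta<0$.

For a positive semi-definite matrix $X$, the top eigenvalue is at least $\tr X^2/\tr X$. So if both traces tend to $1$, the top eigenvalue tends to $1$ and the sum of the others tends to $0$. It follows that, in trace norm and uniformly for $m\le m'\le L$,
\begin{equation}
{\cal T}^{m'}=\Pi+o(1),\qquad
\Pi=\begin{cases}|e\rangle\langle e|&\Delta<0,\\ |e\rangle\langle e|+|o\rangle\langle o|&\Delta>0.\end{cases}
\label{proj}
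\end{equation}
Here $|e\rangle$ and $|o\rangle$ are the leading even and odd eigenvectors. Each one that appears is non-degenerate in its sector, so it is an eigenvector of $\sf R$.

We claim that for $w>T^2+\sqrt3\,T+1$ their parities under $\sf R$ are opposite. Increase $w$ to infinity at fixed $T$. Along this ray $Q/w^6$ is a positive trigonometric polynomial, with coefficients continuous in $1/w$, and it tends to $4$. So (\ref{bulk}) and (\ref{proj}) hold uniformly on the closed ray. For large fixed $L$ the two eigenvalues stay simple, and the parities are constant along the ray.

At $w=\infty$, neighbouring $1$-faces and $3$-faces carry opposite spins, and the $2$-spins are free. The range of $\cal T$ is then spanned by two vectors $|N_\pm\rangle$. These are the uniform sums over rows with spin $\pm$ on the $1$-faces and spin $\mp$ on the $3$-faces. Spin reversal and $\sf R$ both exchange them. So $|e\rangle\propto|N_+\rangle+|N_-\rangle$ is even under $\sf R$, and $|o\rangle\propto|N_+\rangle-|N_-\rangle$ is odd. This proves the claim.

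\subsection{Circuits in slabs}

Consider a horizontal slab made of $m$ steps of $\cal T$. A {\em circuit} is a closed chain of adjacent faces that stays in the slab and winds around it. Let $F$ be the indicator of the existence of a circuit of $+$ spins, minus the corresponding indicator for $-$ spins. Let $\hat F$ be the transfer matrix of the slab with $F$ inserted. Its entries are bounded in modulus by those of ${\cal T}^m$, so $\|\hat F\|\le1+o(1)$.

Since $F$ is odd under spin reversal, $\langle e|\hat F|e\rangle=\langle o|\hat F|o\rangle=0$. Since $F$ is even under $\sf R$, the claim gives $\langle e|\hat F|o\rangle=\langle o|\hat F|e\rangle=0$ in the Potts phase. So $\Pi\hat F\Pi=0$ in both the dense and the Potts phase.

Place $K$ such slabs on the $L\times L$ torus, at least $m$ steps apart. For $i\ne j$, (\ref{proj}) gives
\begin{equation}
\langle F_iF_j\rangle=\frac{\tr(\hat F\,{\cal T}^{m_1}\hat F\,{\cal T}^{m_2})}{\tr{\cal T}^L}\longrightarrow0,\qquad m_1,m_2\ge m.
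\end{equation}
The average is that of the spin model, which is the loop model conditioned on $a=b=0$. Therefore
\begin{equation}
\big\langle(F_1+\cdots+F_K)^2\big\rangle\le K+o(1).
\label{second}
\end{equation}

Now suppose that all loops have diameter less than $L/10K$. They are then contractible, so $a=b=0$. Follow the middle row of a slab. Whenever it enters an outermost loop, go around that loop along the faces bordering it from outside. These faces lie inside no loop, because distinct loops share no edge. For large $L$ the detours stay in the slab, so we obtain a circuit lying outside all loops.

The faces outside all loops have a common spin $\sigma$. A connected set of spins $-\sigma$ lies inside a single loop, and cannot contain a circuit. Hence $F_1=\cdots=F_K=\sigma$, and the square in (\ref{second}) equals $K^2$. The probability of this event is thus at most $1/K+o(1)$. Removing the conditioning can only decrease it, which proves (\ref{macro}).

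\medskip
In particular, a uniformly chosen vertex lies on a loop of diameter of order $L$ with probability at least ${\rm const}/L$.

The threshold in B is sharp in the ferromagnetic range $T>\max(1,w)$. There, below the lower parabola, the loops are the high-temperature graphs of a subcritical Ising model \cite{CDC}. They lie inside its Fortuin--Kasteleyn clusters \cite{GJ}, whose connectivities decay exponentially \cite{ABF}. We have not proved this converse in the frustrated range.

\section{Coulomb gas formalism}
\label{sec6}

We now take $n=2\cos\pi e_0$ with $0<n<2$, and put $g=1-e_0$. We assume the two-component height description of {\sf C} \cite{KGN}, in the normalisation of \cite{DJ}. We also assume the usual charge asymmetry, stated below.

\subsection{The staggered operator}

Let $(h_1,h_2)$ be the height and set $\theta=2\pi h_1/\sqrt3$. The vertex operators are $e^{ij\theta+2\pi ilh_2}$, with integers $j\equiv l\pmod2$, and their dimensions are
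\begin{equation}
x(j,l)=\frac{j^2}{6g}+\frac{l(l-2e_0)}{2g}.
\end{equation}
Charge asymmetry means that local functions of the unoriented loops involve only $l\le0$. The factor with $l=-1$ is the Potts energy $\varepsilon$, of dimension
\begin{equation}
x_\varepsilon=\frac{1+2e_0}{2g}.
\end{equation}
The rule $j\equiv l$ expresses the identification $(\theta,\varepsilon)\equiv(\theta+\pi,-\varepsilon)$. An empty vertex is a $2\pi$ vortex of $\theta$, of dimension $3g/2$.

The crystals of elementary loops around $2$-faces lie at $\theta=0\bmod\pi$, and the other crystals at $\theta=\pm\pi/3\bmod\pi$. The reflection $\sf R$ fixes the former, and acts as $\theta\to-\theta$, $\varepsilon\to\varepsilon$. The field $\delta=\ln w$ is even under $\sf R$ and carries the staggered lattice momentum. Its two leading terms in the action are therefore
\begin{equation}
\delta\int d^2x\,\big(A_1\cos2\theta+A_2\,\varepsilon\cos\theta\big),
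\label{pert}
\end{equation}
of dimensions
\begin{equation}
x_w=\frac2{3g},\qquad x_w'=x_w+\frac{e_0}g .
\end{equation}
Here $A_1>0$, because $w>1$ disfavours the crystal at $\theta=0$.

The amplitude $A_2$ does not vanish. In the three-colouring formulation \cite{KGN}, the density of uncovered edges is the density of one colour. At a given lattice momentum it can contain the charges $(j,l)=(-2,0),(1,-1),(1,1)$, which a cyclic change of colours permutes. The three colour densities add up to a constant, so the three amplitudes, multiplied by phases, add up to zero. The third amplitude vanishes by charge asymmetry. The first two thus have equal modulus.

\subsection{Zero temperature}

As $x_w<x_w'$, the first term of (\ref{pert}) dominates for small $\delta$. The field $\theta$ follows a sine-Gordon flow and becomes massive at the length
\begin{equation}
\xi_1\sim|\delta|^{-\nu_1},\qquad \nu_1=\frac1{2-x_w}=\frac{3g}{2(3g-1)} .
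\label{nu1}
\end{equation}
The singular part of the free energy scales as $\xi_1^{-2}$. Beyond $\xi_1$, the second term of (\ref{pert}) acts as a Potts temperature proportional to $\langle\cos\theta\rangle$.

For $w>1$, $\theta$ is pinned at $\pi/2$, and $\langle\cos\theta\rangle=0$. In this vacuum $\sf R$ acts as
\[
(\pi/2,\varepsilon)\to(-\pi/2,\varepsilon)\equiv(\pi/2,-\varepsilon).
\]
It therefore forbids a term linear in $\varepsilon$ to all orders. The flow ends at the critical Potts model because of the exact duality of section~\ref{sec2}.

For $w<1$, $\theta$ is pinned at $0$, and $\langle\cos\theta\rangle\ne0$. The dimensionless Potts temperature at scale $\xi_1$ is $|\delta|\,\xi_1^{2-x_w'}\sim\xi_1^{-e_0/g}$, which is small. The loops stay critical up to a second, larger length,
\begin{equation}
\xi_2\sim\xi_1\big(\xi_1^{e_0/g}\big)^{1/(2-x_\varepsilon)}\sim|\delta|^{-\nu_2},\qquad
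\nu_2=\frac{g(4g-1)}{2(3g-1)(2g-1)} .
\label{nu2}
\end{equation}
For $n=1$ we have $g=2/3$. Then $\nu_1=1$, as required by (\ref{T0}), and the prediction for the loop size is $\nu_2=5/3$.

\subsection{Finite temperature}

For small $T>0$, the field $\theta$ is an XY angle with vortices and a two-fold anisotropy. This system has an Ising transition \cite{JKKN}. It occurs when the two perturbations generate comparable lengths, so that
\begin{equation}
T^-(w)\sim(w-1)^{\varphi},\qquad \varphi=\frac{2-3g/2}{2-x_w}=\frac{3g(4-3g)}{4(3g-1)} .
\label{phi}
\end{equation}
For $n=1$ this gives $\varphi=1$, in agreement with (\ref{parab}).

For $w>1$ the Ising spin is $\sigma\sim\sin\theta$. The leading coupling to the loop sector is $\varepsilon\sigma$. It is odd under $\sf R$, and so cannot appear in the action. The Ising and dense-loop sectors thus decouple, and $c=\frac32-6e_0^2/g$, the value conjectured in \cite{DJ}.

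The operator $\varepsilon\sigma$ is nevertheless a local observable, invariant under the translations of the model. It therefore appears in the zero-string spectrum of the transfer matrix. Also, the end of a single string is a $\pi$ vortex of $\theta$, so it carries an Ising disorder operator. At {\sf D'} the first zero-string gap and the one-string exponent are consequently
\begin{equation}
x_T=\min\Big(1,\ x_\varepsilon+\frac18\Big),\qquad
x_1=\frac g8-\frac{e_0^2}{2g}+\frac18 .
\label{xD}
\end{equation}
For $n=1$ this gives $x_1=1/8$, the exact value of section~\ref{sec4}.

For $w<1$ the Ising spin is $\sigma\sim\cos\theta$, and $\varepsilon\sigma$ is present in (\ref{pert}). It is relevant when $x_\varepsilon<15/8$, that is, for $n>2\cos(11\pi/23)\simeq0.136$. It can then carry the transition line on to the dilute fixed point, as found in \cite{DJ}. For smaller $n$ it is irrelevant, and the line leaving {\sf C} towards $w<1$ should remain of Ising type.

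\section{Phase diagram}
\label{sec7}

For $n=1$ and $w\ge1$ the boundaries are
\begin{equation}
T^\pm(w)=\tfrac12\big(\sqrt{4w-1}\pm\sqrt3\big).
\end{equation}
The dense phase extends down to $w_0=1/4$, where $T_0=\sqrt3/2$.

\subsection{The point {\sf D'}}

The value proposed in \cite{DJ} was $x_T=1$ for all $n$. Equation (\ref{xD}) differs from it for $n>(1+\sqrt5)/2$, and can be tested against the data published there.
\begin{itemize}
\item For $n=\sqrt2$ it gives $x_T=1$. The largest width in \cite{DJ} gave $0.9986$.
\item For $n=\sqrt3$ it gives $37/40=0.925$. Widths $9$ and $12$ gave $0.8782$ and $0.8880$. The leading irrelevant operator has dimension $x(0,-2)=14/5$. Extrapolating these two values linearly in $({\rm width})^{-4/5}$ gives $0.926$.
\item For $n\to2$ it gives $x_1=1/4$ and $x_T=5/8$. The values at width $12$ were $0.241$ and $0.715$. Logarithmic corrections are expected here, so this test is weaker.
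\end{itemize}

\subsection{The point {\sf d'}}

Superposing an independent Ising model on dilute O(1) loops would leave their magnetic exponent at $1/8$. By statement A it is $1/4$ at {\sf d'}. The conjectured superposition therefore fails at $n=1$, although it has the correct central charge. The point is instead the Gaussian critical point of the dimer model.

This fits the orientation found in section~\ref{sec2.3}. Vernier, Jacobsen and Saleur \cite{VJS} argued that dilute oriented loops are critical only for $n\le1$. They found dilute O($2n$) exponents for $n<1$ and a Gaussian line at $n=1$. We therefore expect the conjecture to fail for other $n$ as well, but we have shown this only for $n=1$.

\section{Conclusion}

At $n=1$ the phase boundaries of the staggered model are now known exactly. Its loops are proved to be macroscopic throughout the dense and Potts phases and on their boundaries, in particular for all $w>1$ at zero temperature. The Potts phase is protected by a lattice reflection that acts as duality. For every $n>0$, this symmetry rules out a single phase of bounded loops at large $w$.

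Within the Coulomb gas, the same symmetry leads to the exponents (\ref{nu1})--(\ref{xD}) for $0<n<2$. We have not proved that the scaling limit at finite $w$ is that of the Potts model. Nor have we excluded the coexistence alternative of statement C for $n\ne1$. Both questions remain open.

\end{document}
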